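# A Sharp Lower Bound on the Charged-Pion Mass in Magnetized Quark Matter with Chiral Imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charged pion analytically in the Pauli–Villars regularized two-flavor Nambu–Jona-Lasinio (NJL) model with a uniform magnetic field $B$ and a chiral chemical potential $\mu_5$. In the lowest mesonic Landau level, the quark overlaps entering the random phase approximation (RPA) are obtained in closed form at arbitrary longitudinal momentum $q_3$. At zero temperature and $q_3=0$, we prove that a bound state exists and that its mass obeys $m_{\pi^+}(m_{\pi^+}+2|\mu_5|)>2eB/3$ whenever $\mu_5^2\le eB/6$. The inequality includes all quark Landau levels and holds for every coupling, cutoff and current quark mass. It is the best bound independent of these parameters. Consequently, a field-dependent imbalance cannot make the mass saturate, as it appears to do in lattice QCD, unless $|\mu_5(B)|$ eventually exceeds $\sqrt{eB/6}$. We also show that the inverse propagator contains a term linear in $\mu_5q_3$ whose sign is the same at every field strength. For small nonzero $\mu_5$, the mode with $q_3=0$ is therefore not the charged-pion ground state.

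## I. Introduction

Noncentral heavy-ion collisions expose strongly interacting matter to magnetic fields of hadronic size [1]. Such fields reorganize the quark spectrum into Landau levels and enhance chiral symmetry breaking at low temperature [2]. Together with an excess of one chirality, usually modeled by a chemical potential $\mu_5$, they also drive anomalous currents [3].

The charged pion tests how well this regime is understood. In $(2+1)$-flavor lattice QCD its energy first grows with the field and then levels off or decreases [4,5]. Standard NJL calculations instead give a continued rise [6,7]. Pion–rho mixing [8] and two-meson molecules [9] have been proposed as explanations.

Zhai, Yu, Mei and Huang [10] recently proposed chiral imbalance as a further mechanism. Extending the Ritus-basis calculations of Refs. [11,12] to finite $\mu_5$, they showed that the neutral channel has no Landau cut at zero momentum. They also found numerically that the charged-pion mass at $q_3=0$ falls as $\mu_5$ grows. They left open whether a relation $\mu_5(B)$ could then reproduce the lattice behavior. To address this, one needs to know how far the mass can fall.

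It is known that a charged pseudoscalar cannot have both constituents in the lowest Landau level (LLL) [13,14]. At $\mu_5=0$ this places the quark–antiquark threshold at $M+\sqrt{M^2+2eB/3}$, where $M$ is the constituent mass [14]. A threshold bounds the pion mass only from above, however, and the pion is deeply bound. To our knowledge, no lower bound on the RPA mass that grows with $B$ has been derived, even at $\mu_5=0$.

Here we derive such a bound. At $T=0$ and for $\mu_5^2\le eB/6$, we prove that

$$
\boxed{\;\omega_0<m_{\pi^+}<M+\sqrt{M^2+\omega_0^2},\qquad
\omega_0=\sqrt{\tfrac23eB+\mu_5^2}-|\mu_5|\;}
\tag{1}
$$

The two sides meet as $M\to0$, so the lower bound is sharp. We also extend the calculation to $q_3\neq0$, where chiral imbalance makes the dispersion relation asymmetric. No numerical calculation or truncation of Landau levels is used.

Section II specifies the model, and Sec. III reduces the charged polarization function. Section IV proves Eq. (1) and discusses its consequences. Section V treats finite longitudinal momentum, and Sec. VI concludes. Two sets of estimates used in the proof are derived in Appendices A and B.

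## II. Model

The Lagrangian is that of Ref. [10],

$$
\mathcal L=\bar\psi\left(i\gamma^\mu D_\mu-m_0+\mu_5\gamma^0\gamma^5\right)\psi
+G_S\left[(\bar\psi\psi)^2+(\bar\psi i\gamma^5\boldsymbol\tau\psi)^2\right],
\tag{2}
$$

with $m_0\ge0$, $G_S>0$ and vanishing quark-number chemical potential. The field points along $x_3$, with $eB>0$. We write

$$
B_u=\alpha\,eB,\qquad B_d=\beta\,eB,\qquad \alpha=\tfrac23,\quad\beta=\tfrac13,\qquad b=2B_d=\tfrac23eB .
\tag{3}
$$

In a homogeneous mean field, flavor $f$ has the Hamiltonian

$$
\mathcal H_f=\gamma^5(h_f-\mu_5)+\gamma^0M,\qquad h_f=\boldsymbol\Sigma\cdot\boldsymbol\pi_f ,
\tag{4}
$$

where $\boldsymbol\pi_f$ is the kinetic momentum. The operator $h_f$ commutes with $\gamma^0$ and $\gamma^5$. Each of its eigenvalues $\lambda$ therefore gives energies $\pm E$, with

$$
E=\sqrt{M^2+\xi^2},\qquad \xi=\lambda-\mu_5 .
\tag{5}
$$

Unprimed symbols refer to the $u$ quark and primed symbols to the $d$ quark. For Landau levels $n,n'$ and longitudinal momenta $p,p'$,

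$$
\begin{aligned}
\lambda&=\pm\varepsilon, & \varepsilon^2&=p^2+k^2, & k^2&=2nb,\\
\lambda'&=\pm\varepsilon', & \varepsilon'^2&=p'^2+k'^2, & k'^2&=n'b .
\end{aligned}
\tag{6}
$$

In the LLL only $\lambda=p$ and $\lambda'=-p'$ occur. The gap equation reads

$$
1-\frac{m_0}{M}=2G_SN_c\sum_f\frac{B_f}{2\pi}\sum_{n}\int_{-\infty}^{\infty}\frac{dp}{2\pi}\sum_\lambda\frac1E .
\tag{7}
$$

We use the four-term Pauli–Villars scheme of Ref. [10]. In every traced loop, $M^2$ is replaced by $M^2+j\Lambda^2$ wherever it occurs, and $j=0,1,2,3$ is summed with weights $1,-3,3,-1$. In a proper-time integral, this multiplies $e^{-sM^2}$ by

$$
w(s)=\bigl(1-e^{-s\Lambda^2}\bigr)^3>0 .
\tag{8}
$$

For $B\ne0$, the regularized right side of Eq. (7) decreases strictly from infinity to zero as $M$ increases. Hence there is one solution $M>0$, and it depends continuously on $\mu_5$.

## III. Charged pion channel

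### A. Overlaps in the lowest mesonic Landau level

The $\pi^+$ polarization function is diagonal in the mesonic Landau levels [6]. We take the mode $\varphi(\boldsymbol x_\perp)e^{iq_3x_3}$, with $\varphi$ normalized and in the lowest level. Momentum conservation gives $p'=p-q_3$.

The combination $\pi_1+i\pi_2$ lowers the orbital level of the $u$ quark and raises that of the $d$ quark. The eigenspinors of $h_u$ and $h_d$ thus have the forms $(u_\uparrow|n\rangle,\,u_\downarrow|n-1\rangle)$ and $(d_\uparrow|n'-1\rangle,\,d_\downarrow|n'\rangle)$. Their real coefficients satisfy

$$
\begin{aligned}
u_\uparrow^2&=\tfrac12(1+p/\lambda), & k\,u_\downarrow&=(\lambda-p)\,u_\uparrow,\\
d_\downarrow^2&=\tfrac12(1-p'/\lambda'), & k'd_\uparrow&=(\lambda'+p')\,d_\downarrow .
\end{aligned}
\tag{9}
$$

Let $\Phi_{nn'}$ be the block of the multiplication operator $\varphi$ that maps orbital level $n'$ of the $d$ quark to orbital level $n$ of the $u$ quark. The lowest-level condition on $\varphi$ is the operator identity $(\pi_1+i\pi_2)_u\,\varphi=\varphi\,(\pi_1+i\pi_2)_d$. Its matrix elements give $k\,\Phi_{n,n'-1}=k'\,\Phi_{n-1,n'}$. For $(n,n')\ne(0,0)$ we can therefore write

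$$
\Phi_{n,n'-1}=k'\,\Psi_{nn'},\qquad \Phi_{n-1,n'}=k\,\Psi_{nn'} .
\tag{10}
$$

The sum over degenerate states is a squared Hilbert–Schmidt norm, and by Eq. (10) it suffices to compute it for $n=0$. Apart from its Schwinger phase, the projector on orbital level $n$ has the kernel $(B_f/2\pi)e^{-B_fr^2/4}L_n(B_fr^2/2)$, where $r$ is the transverse separation. Magnetic translation invariance makes the norm the same for all normalized $\varphi$ in the lowest level. Averaging over that level cancels the phases and supplies a factor $e^{-eBr^2/4}$, so

$$
\|\Phi_{0n'}\|^2=\frac{B_uB_d}{4\pi^2}\int d^2r\,e^{-eBr^2/2}L_{n'}(B_dr^2/2)=\frac{\alpha b}{4\pi}\,\alpha^{n'} .
\tag{11}
$$

Equation (10) then yields $\|\Phi_{nn'}\|^2=\alpha b\,W_{nn'}/4\pi$ and $\|\Psi_{nn'}\|^2=P_{nn'}/4\pi$, where

$$
W_{nn'}=\binom{n+n'}{n}\beta^n\alpha^{n'},\qquad P_{nn'}=\frac{W_{nn'}}{n+n'},\qquad P_{00}=0 .
\tag{12}
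$$

The pair $(0,0)$ is absent because the two LLL spins are opposite.

By Eqs. (9) and (10), the matrix element between eigenspinors is

$$
(k'u_\uparrow d_\uparrow+k\,u_\downarrow d_\downarrow)\Psi_{nn'}=u_\uparrow d_\downarrow(\lambda+\lambda'-q_3)\Psi_{nn'} .
$$

Its squared norm is $P_{nn'}\rho/4\pi$, with

$$
\rho=\frac14\left(1+\frac p\lambda\right)\left(1-\frac{p'}{\lambda'}\right)(\lambda+\lambda'-q_3)^2\ge0 .
\tag{13}
$$

This weight vanishes on the nonexistent LLL branches, so both signs of $\lambda$ and $\lambda'$ may be summed at every level. Equations (12) and (13) replace the transverse integrals of Refs. [10,12] and the recursively evaluated overlaps of Ref. [7].

### B. Polarization function and analytic structure

The vertex $i\gamma^0\gamma^5$ anticommutes with $\gamma^5\xi+\gamma^0M$. For Matsubara frequencies $p_4$ and $p_4'$, the remaining two-dimensional trace is therefore

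$$
\frac{2(p_4p_4'+\xi\xi'+M^2)}{(p_4^2+E^2)(p_4'^2+E'^2)} .
\tag{14}
$$

Summing over frequencies and continuing to real energy gives, before regularization,

$$
\begin{aligned}
\Pi_{\pi^+}(\omega,q_3)=\frac{N_c}{4\pi^2}\sum_{n,n'}P_{nn'}\int dp\sum_{\lambda,\lambda'}\rho\,
\Bigg[&(1+\chi)\frac{(E+E')\,[1-n_F(E)-n_F(E')]}{(E+E')^2-\omega^2}\\
+\,&(1-\chi)\frac{(E-E')\,[n_F(E')-n_F(E)]}{(E-E')^2-\omega^2}\Bigg].
\end{aligned}
\tag{15}
$$

Here $\chi=(\xi\xi'+M^2)/EE'$, $n_F$ is the Fermi function, and $\omega$ stands for $\omega+i0^+$. The two terms generate the unitary and Landau cuts, respectively.

The same bracket applies to the neutral pion at rest. There $\varphi$ is constant and connects only equal eigenvalues of one operator $h_f$, so $\chi=1$. This recovers the selection rule of Ref. [10] and shows that it holds in any static magnetic field.

From now on $T=0$. The numerator of Eq. (14) equals

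$$
(p_4^2+E^2)+(p_4'^2+E'^2)-(p_4-p_4')^2-(\lambda-\lambda')^2 .
$$

By completeness of the quark eigenstates, the first two terms reproduce the gap equation, as they do at $\mu_5=0$ [7,11]. Thus $\mathcal F=1-2G_S\Pi_{\pi^+}$ becomes

$$
\mathcal F(\omega,q_3)=\frac{m_0}{M}+\frac{G_SN_c}{2\pi^2}\sum_{n,n'}P_{nn'}\int dp\sum_{\lambda,\lambda'}\rho\,\bigl[(\lambda-\lambda')^2-\omega^2\bigr]\,I ,
\tag{16}
$$

where $I=(E+E')/\{2EE'[(E+E')^2-\omega^2]\}$. Below the pair threshold, the regularized form of $I$ is

$$
I_{\rm PV}=\int_0^\infty\! ds_1\,ds_2\,\frac{w(s)}{\sqrt{4\pi s}}\,e^{\tilde s\omega^2-s_1E^2-s_2E'^2},\qquad s=s_1+s_2,\quad \tilde s=\frac{s_1s_2}{s} .
\tag{17}
$$

Let $E_<$ and $E_>$ be the smaller and larger of the two energies. Then $I_{\rm PV}=O(E_<^{-7}E_>^{-2})$, while $(\lambda-\lambda')^2\le4E_>^2$. Together with completeness, this makes the regularized Eq. (16) absolutely convergent. Exchanging sums and integrals, we obtain

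$$
\mathcal F=\frac{m_0}{M}+\frac{G_SN_c}{4\pi^{5/2}}\int_0^\infty\! ds_1\,ds_2\,\frac{w(s)}{\sqrt s}\,e^{\tilde s\omega^2-s(M^2+\mu_5^2)}\,\mathcal K ,
\tag{18}
$$

$$
\mathcal K=\sum_{n,n'}P_{nn'}\int dp\sum_{\lambda,\lambda'}\rho\,\bigl[(\lambda-\lambda')^2-\omega^2\bigr]\,e^{-s_1\lambda^2-s_2\lambda'^2+2\mu_5(s_1\lambda+s_2\lambda')} .
\tag{19}
$$

The kernel $\mathcal K$ does not depend on $G_S$, $\Lambda$, $m_0$ or $M$.

To sum the branches, define

$$
U_n=e^{-s_1\varepsilon^2}\cosh(2\mu_5s_1\varepsilon),\qquad
\tilde U_n=e^{-s_1\varepsilon^2}\,\frac{\sinh(2\mu_5s_1\varepsilon)}{\varepsilon},
\tag{20}
$$

and define $V_{n'},\tilde V_{n'}$ in the same way with $s_2,\varepsilon'$. Put $t=\lambda-p$, $t'=\lambda'+p'$, $\delta=k^2-k'^2$ and $K=k^2+k'^2$. Then

$$
\rho=u_\uparrow^2d_\downarrow^2\,(t+t')^2,\qquad (\lambda-\lambda')(t+t')=\delta+q_3(t'-t).
\tag{21}
$$

All required sums follow from $u_\uparrow^2t=k^2/2\lambda$ and $d_\downarrow^2t'=k'^2/2\lambda'$:

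$$
\begin{aligned}
\sum_\lambda u_\uparrow^2\,\{1,t,t^2\}\,e^{-s_1\lambda^2+2\mu_5s_1\lambda}&=\{U+p\tilde U,\;k^2\tilde U,\;k^2(U-p\tilde U)\},\\
\sum_{\lambda'} d_\downarrow^2\,\{1,t',t'^2\}\,e^{-s_2\lambda'^2+2\mu_5s_2\lambda'}&=\{V-p'\tilde V,\;k'^2\tilde V,\;k'^2(V+p'\tilde V)\}.
\end{aligned}
\tag{22}
$$

## IV. Charged-pion mass at zero temperature

As in Ref. [10], the mass is the energy of the lowest mesonic Landau level at $q_3=0$. We define $m_{\pi^+}$ as the lowest positive zero of $\mathcal F(\omega,0)$. This function is even in $\mu_5$, so we take $\mu\equiv\mu_5\ge0$. In Secs. IV A and IV B we use units with $b=1$. The condition $\mu_5^2\le eB/6$ then reads $\mu\le\frac12$.

### A. Threshold and existence of the bound state

At fixed $p\ge0$, the smallest $|\xi|$ in level $n$ is $|\varepsilon_n-\mu|$. It does not decrease with $n$, because $\varepsilon_n+\varepsilon_{n-1}\ge1\ge2\mu$. The same holds for $|\varepsilon'_{n'}-\mu|$. The pair $(0,0)$ is absent and $(1,0)$ lies above $(0,1)$, so the threshold is

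$$
\omega_{\rm th}=\min_p\left[\sqrt{M^2+(p-\mu)^2}+\sqrt{M^2+\bigl(\sqrt{p^2+1}-\mu\bigr)^2}\right]\le M+\sqrt{M^2+\omega_0^2}.
\tag{23}
$$

The inequality follows by choosing $p=\mu$.

At the minimizing momentum $p_*$, both $\rho$ and $1+\chi$ are positive, and $E+E'-\omega_{\rm th}=O((p-p_*)^2)$. The $(0,1)$ term of Eq. (15) therefore tends to $+\infty$ as $\omega\to\omega_{\rm th}^-$. Every term that can become singular there has the same sign, and the regulator terms are regular. Hence

$$
\mathcal F(\omega,0)\to-\infty\qquad\text{as }\omega\to\omega_{\rm th}^- .
\tag{24}
$$

It remains to show that

$$
\mathcal K>0\qquad\text{for all } s_1,s_2>0 \text{ and } 0\le\omega\le\omega_0 .
\tag{25}
$$

By Eq. (18), $\mathcal F$ is then positive at every subthreshold energy $\omega\le\omega_0$. Equation (24) forces $\omega_{\rm th}>\omega_0$, and the lowest zero lies strictly between the two. This is Eq. (1).

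### B. Positivity of the kernel

The individual Landau-level contributions to $\mathcal K$ are not positive. For example, $\delta=0$ for every pair with $n'=2n$, and these pairs contribute negatively. We show that they are compensated within each rectangle $n\le N$, $n'\le N'$.

Since $\mathcal K$ decreases with $\omega^2$, we set $\omega=\omega_0$. Equations (21) and (22), with terms odd in $p$ dropped, give

$$
\mathcal K=\sum_{n,n'}P_{nn'}\Bigl[(\delta^2-\omega_0^2K)H_{nn'}-(\delta^2+\omega_0^2K)Y_{nn'}-4\omega_0^2\,nn'X_{nn'}\Bigr],
\tag{26}
$$

where $\delta=2n-n'$, $K=2n+n'$, and

$$
H_{nn'}=\int dp\,U_nV_{n'},\qquad Y_{nn'}=\int dp\,p^2\tilde U_n\tilde V_{n'},\qquad X_{nn'}=\int dp\,\tilde U_n\tilde V_{n'} .
$$

Appendix A proves, for $\mu\le\frac12$, the estimates

$$
\tilde U_n\le\mu\,(U_{n-1}-U_n),\qquad \tilde V_{n'}\le2\mu\,(V_{n'-1}-V_{n'})\qquad(n,n'\ge1),
\tag{27}
$$

$$
Y_{nn'}\le\frac{\mu}{\sqrt{\mu^2+\max(2n,n')}}\;H_{nn'} .
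\tag{28}
$$

It also shows that $U_n$ and $V_{n'}$ decrease strictly with the level index. From the definition of $\omega_0$,

$$
z\equiv1-\omega_0^2=2\mu\omega_0\le\frac{\sqrt5-1}{2}<\frac58,\qquad 1+\omega_0^2=2\omega_0\sqrt{1+\mu^2}.
\tag{29}
$$

**The $H$ and $Y$ terms.** For $(n,n')=(0,1)$ we have $\delta^2=K=1$. By Eqs. (28) and (29), the bracket in Eq. (26) is at least $(z-2\mu\omega_0)H_{01}=0$. This pair fixes the value of $\omega_0$.

For every other pair, $Y\le vH$ with $v=\mu/\sqrt{2+\mu^2}\le\frac13$. The first two terms of the bracket are then at least $[(1-v)(\delta^2-K)+\zeta K]H$, where

$$
\zeta=z-v(1+\omega_0^2)=z\left[1-\sqrt{\frac{1+\mu^2}{2+\mu^2}}\right]\ge z\left(1-\frac{\sqrt5}{3}\right)\ge\frac z4 .
\tag{30}
$$

Because $U_n$ and $V_{n'}$ decrease to zero, we can write

$$
H_{nn'}=\sum_{N\ge n}\sum_{N'\ge n'}R_{NN'},\qquad R_{NN'}=\int dp\,(U_N-U_{N+1})(V_{N'}-V_{N'+1})>0 .
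\tag{31}
$$

The $H$ and $Y$ terms together are therefore at least $\sum R_{NN'}[(1-v)A_{NN'}+\zeta Z_{NN'}]$, with

$$
A_{NN'}=\sum_{n\le N,\,n'\le N'}P_{nn'}(\delta^2-K),\qquad
Z_{NN'}=\sum_{\substack{n\le N,\,n'\le N'\\(n,n')\ne(0,1)}}P_{nn'}K .
\tag{32}
$$

**The $X$ terms.** Let $C_{NN'}=(N+N'+1)W_{NN'}$, so that $nn'P_{nn'}=\alpha\beta\,C_{n-1,n'-1}$. We use Eq. (27) together with the elementary bounds $\tilde U_1\le U_1/\sqrt2$ and $\tilde V_{n'}\le V_{n'}/\sqrt{n'}$. They give

$$
4\omega_0^2\,nn'P_{nn'}X_{nn'}\le
\begin{cases}
\frac49z^2\,C_{n-1,n'-1}\,R_{n-1,n'-1}, & n\ge2,\ n'\ge1,\\[4pt]
\frac23z\omega_0\,\alpha^{n'}\sqrt{n'}\,\sum_{N'\ge n'}R_{0N'}, & n=1,\ n'\ge2,\\[4pt]
\frac{4\sqrt2}{9}z\omega_0\,\sum_{N\ge1}R_{N0}, & n=n'=1 .
\end{cases}
\tag{33}
$$

Equation (27) was applied to both quarks in the first line, to the $u$ quark in the second, and to the $d$ quark in the third.

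**The coefficient of each $R_{NN'}$.** Directly from Eq. (32), $A_{0N'}=\sum_{n'=2}^{N'}\alpha^{n'}(n'-1)$. For $N\ge1$, Appendix B proves

$$
\begin{aligned}
&A_{N0}\ge\tfrac23, && Z_{N0}\ge\tfrac23, && C_{N0}\le\tfrac23,\\
&A_{N1}\ge\tfrac29, && Z_{N1}\ge\tfrac43, && C_{N1}\le\tfrac43,\\
&A_{NN'}\ge0, && Z_{NN'}\ge\tfrac{10}{9}C_{NN'} && (N'\ge2).
\end{aligned}
\tag{34}
$$

All $A_{NN'}$ are thus nonnegative, so $1-v$ may be replaced by $\frac23$. Using $\omega_0\le1$, $\frac49z<\frac5{18}$ and $\frac{4\sqrt2}{9}<\frac23$, we obtain $\mathcal K\ge\sum R_{NN'}Q_{NN'}$, where

$$
\begin{aligned}
Q_{0N'}&=\frac23\sum_{n'=2}^{N'}\alpha^{n'}\bigl(n'-1-z\sqrt{n'}\bigr),\\
Q_{NN'}&=\frac23A_{NN'}+z\left(\frac14Z_{NN'}-\frac5{18}C_{NN'}\right)-\frac23z\,\mathbf 1_{N'=0}\qquad(N\ge1).
\end{aligned}
\tag{35}
$$

Each summand of $Q_{0N'}$ is positive, since $\frac58\sqrt2<1$. For $N\ge1$, Eq. (34) and $z<\frac58$ give

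$$
Q_{N0}\ge\frac49-\frac{37}{54}z>0,\qquad Q_{N1}\ge\frac{4-z}{27}>0,\qquad Q_{NN'}\ge0\quad(N'\ge2).
$$

Hence $\mathcal K>0$. This proves Eq. (25) and completes the proof of Eq. (1).

### C. Consequences and comparison with lattice QCD

At fixed $B$, $\mu_5$ and $\Lambda$, any $M>m_0$ solves Eq. (7) for a suitable $G_S$. Letting $m_0$ and $M$ tend to zero in Eq. (1) gives

$$
\inf_{G_S,\,m_0}m_{\pi^+}=\sqrt{\tfrac23eB+\mu_5^2}-|\mu_5|,\qquad \mu_5^2\le eB/6 .
\tag{36}
$$

This infimum increases with $B$ and decreases with $|\mu_5|$. These are the two trends found numerically for one parameter set in Ref. [10].

The proof treats each value of $B$ separately, so it allows arbitrary functions $G_S(B)$, $\Lambda(B)$ and $m_0(B)$. The lower bound uses only $w(s)\ge0$ and therefore also holds with a proper-time cutoff. In particular,

$$
m_{\pi^+}^2>\tfrac23\,eB\qquad\text{at }\mu_5=0 ,
\tag{37}
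$$

so no field-dependent coupling can produce a plateau in these schemes.

For unrestricted $\mu_5$, either $\mu_5^2>eB/6$ or Eq. (1) applies. A charged pion of mass $m_{\pi^+}$ therefore requires

$$
|\mu_5|>\min\left\{\sqrt{\frac{eB}{6}},\ \frac{2eB/3-m_{\pi^+}^2}{2m_{\pi^+}}\right\}.
\tag{38}
$$

This constrains every proposed relation $\mu_5(B)$. If the mass stays bounded as the field grows, then $|\mu_5(B)|>\sqrt{eB/6}$ at all sufficiently large $B$. In particular, no bounded imbalance can produce saturation.

The lattice correlators are summed over $x_3$, so $q_3=0$ is the relevant momentum for comparison. At the largest field of Ref. [5], $eB=1.22~\mathrm{GeV}^2$, Eq. (1) gives $m_{\pi^+}>0.90$ GeV at $\mu_5=0$ and $m_{\pi^+}>0.72$ GeV for $|\mu_5|\le0.2$ GeV. A mass of $0.65$ GeV at this field, for example, would require $|\mu_5|>0.30$ GeV for any choice of the other parameters. The inequality does not forbid a local downturn that stays above $\omega_0$.

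### D. Weak magnetic fields

At fixed $\mu_5\ne0$, sufficiently weak fields lie outside the range of Eq. (1). They can be treated at leading order in the gradient expansion.

At $B=0$ and pion momentum $\boldsymbol q$, the overlap multiplied by $\lambda-\lambda'$ is a matrix element of $\boldsymbol\Sigma\cdot\boldsymbol q$. To order $\boldsymbol q^2$, its angle-averaged square is $\boldsymbol q^2/3$ for equal helicities and $2\boldsymbol q^2/3$ for opposite helicities. The density of states is $\lambda^2d\lambda/2\pi^2$. With $u=s_1/s$, the two cases involve

$$
\begin{aligned}
\int d\lambda\,\lambda^2e^{-s(\lambda-\mu_5)^2}&=\sqrt{\frac\pi s}\left(\frac1{2s}+\mu_5^2\right),\\
\int_0^1du\int d\lambda\,\lambda^2e^{-su(\lambda-\mu_5)^2-s(1-u)(\lambda+\mu_5)^2}&=\sqrt{\frac\pi s}\,\frac1{2s}.
\end{aligned}
$$

Defining $J_l=\int_0^\infty ds\,s^{l-1}w(s)e^{-sM^2}>0$, we find

$$
\mathcal F\simeq\frac{m_0}{M}+\frac{G_SN_c}{2\pi^2}\Bigl[\bigl(J_0+\tfrac23\mu_5^2J_1\bigr)\boldsymbol q^2-\bigl(J_0+2\mu_5^2J_1\bigr)\omega^2\Bigr].
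\tag{39}
$$

Gauge invariance replaces $\boldsymbol q^2$ by $eB$ in the lowest level. To first order in $m_0$ and $eB$,

$$
m_{\pi^+}^2\simeq m_\pi^2(\mu_5)+v_\pi^2\,eB,\qquad v_\pi^2=\frac{J_0+\frac23\mu_5^2J_1}{J_0+2\mu_5^2J_1}.
\tag{40}
$$

Thus $\frac13<v_\pi^2<1$ for every $\mu_5\neq0$. At this order, chiral imbalance lowers the Landau contribution by slowing the pion, but it removes less than two thirds of that contribution. Chiral perturbation theory expresses the velocity shift through undetermined low-energy constants [15]. Equation (40) fixes it in the present model to all orders in $\mu_5$.

## V. Finite longitudinal momentum

We now expand Eq. (19) to first order in $\mu_5$ at arbitrary $B$ and $q_3$. At this order $\tilde U=2\mu_5s_1U$ and $\tilde V=2\mu_5s_2V$. The momentum integral is Gaussian, with total weight $\sqrt{\pi/s}\,e^{-\tilde sq_3^2}$ and means $\langle p\rangle=q_3s_2/s$ and $\langle p'\rangle=-q_3s_1/s$.

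By Eqs. (21) and (22), the first-order terms multiplying $\omega^2$ and $q_3^2$ are proportional to $\langle s_1p+s_2p'\rangle=0$. The remaining terms are

$$
4\mu_5q_3\bigl[\tilde s\,\delta^2+\delta\,(s_2k'^2-s_1k^2)\bigr]=-\frac{4\mu_5q_3}{s}\,\delta\,\bigl(s_1^2k^2-s_2^2k'^2\bigr).
\tag{41}
$$

Put $x=e^{-2bs_1}$, $y=e^{-bs_2}$ and $D=1-\beta x-\alpha y$. Differentiating $\sum P_{nn'}x^ny^{n'}=-\ln D$ gives

$$
\sum P_{nn'}\,\delta\,k^2x^ny^{n'}=\frac{2\alpha b^2x(1-y)}{D^2},\qquad
\sum P_{nn'}\,\delta\,k'^2x^ny^{n'}=-\frac{\alpha b^2y(1-x)}{D^2}.
\tag{42}
$$

At fixed $M$, and with $q_\parallel^2=\omega^2-q_3^2$, it follows that

$$
\mathcal F(\omega,q_3)=\mathcal F_0(q_\parallel^2)-\mu_5q_3\,\Gamma(q_\parallel^2)+O(\mu_5^2),
\tag{43}
$$

where $\mathcal F_0$ is the result at $\mu_5=0$ and

$$
\Gamma=\frac{2G_SN_cb^2}{3\pi^2}\int_0^\infty\! ds_1\,ds_2\,\frac{w(s)}{s^2}\,e^{\tilde sq_\parallel^2-sM^2}\,\frac{2s_1^2\,x(1-y)+s_2^2\,y(1-x)}{D^2}>0 .
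\tag{44}
$$

The integrand is positive at every field strength.

This sign shows that the minimum of the dispersion relation is displaced from $q_3=0$. By Eq. (24), at $\mu_5=0$ there is an $\omega_1<\omega_{\rm th}$ with $\mathcal F(\omega_1,0)<0$. For small $\mu_5>0$ the mass therefore stays below $\omega_1$, where $\mathcal F$ is smooth in all its arguments. Equation (43) then gives $\partial_{q_3}\mathcal F(m_{\pi^+},0)<0$, so $\mathcal F(m_{\pi^+},q_3)<0$ for small $q_3>0$. On the other hand, $\mathcal F(0,q_3)>0$ by Eqs. (16) and (17). The lowest zero therefore satisfies

$$
\omega_{\pi^+}(q_3)<m_{\pi^+}\qquad\text{for sufficiently small } q_3>0 .
\tag{45}
$$

The preferred direction reverses with the sign of $\mu_5$, of $B$, or of the pion charge.

For weak fields, $D\to\frac23bs$, and Eq. (44) reduces at low energy to $\Gamma=G_SN_c\,bJ_1/2\pi^2$. With $f_\pi^2=N_cM^2J_0/4\pi^2$, the dispersion relation becomes

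$$
\omega_{\pi^\pm}^2\simeq m_\pi^2+eB+q_3^2\mp M^2J_1\,\frac{N_c}{6\pi^2f_\pi^2}\,\mu_5\,eB\,q_3 .
\tag{46}
$$

For $\Lambda\gg M$ we have $M^2J_1\to1$. The last term then has the form of the anomalous $\pi^+\pi^-\gamma$ vertex known from the Wess–Zumino–Witten action at finite $\mu_5$ [16,17]. Equation (44) extends it to arbitrary $B$.

The restriction of Eq. (1) to $q_3=0$ is necessary. Every allowed pair contains a quark with $|\lambda|\ge\sqrt b$. For $0<\mu_5<\sqrt b$, no threshold at any $q_3$ can therefore lie below

$$
M+\sqrt{M^2+(\sqrt b-\mu_5)^2}.
\tag{47}
$$

The pair $(0,1)$ attains this value at $q_3=\mu_5$ and $p'=0$. The argument leading to Eq. (24) places a pole below it. As $M\to0$, Eq. (47) tends to $\sqrt b-\mu_5$, which is smaller than $\omega_0$.

## VI. Conclusions

We reduced the charged-pion polarization function at finite $B$, $\mu_5$, $T$ and $q_3$ to a Landau-level sum with explicit nonnegative weights. At $T=0$ and $q_3=0$, this form yields the sharp inequality $m_{\pi^+}(m_{\pi^+}+2|\mu_5|)>2eB/3$ for $\mu_5^2\le eB/6$. The decrease with $\mu_5$ found in Ref. [10] thus has a limit that is independent of the model parameters. Within the model, saturation of the mass would require an imbalance that grows at least as fast as $\sqrt{eB/6}$. A small imbalance also moves the charged-pion ground state to nonzero longitudinal momentum at every field strength.

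The bound concerns the RPA for Eq. (2) with a nonnegative proper-time weight. We have not proved it for $\mu_5^2>eB/6$, at finite temperature, or with three-momentum or magnetic-field-independent regularization. It does not constrain vector-meson mixing [8] or multimeson states [9], which lie outside this framework and remain possible explanations of the lattice results.

## Appendix A: Explicit derivation of the branch estimates

We use $b=1$ and $0<\mu\le\frac12$. At $\mu=0$ the estimates are trivial, and $U_n$ and $V_{n'}$ are decreasing geometric sequences.

### 1. Neighboring Landau levels

For $\sigma>0$ and $\gamma,\tau\ge0$, the inequalities $\binom{2j}{2i}\ge\binom ji$ and $\binom{2j+1}{2i}\ge\binom ji$ give

$$
e^{\sigma\tau}\cosh\gamma\tau\ \ge\ \sum_{j\ge0}(\sigma^2+\gamma^2)^j\left[\frac{\tau^{2j}}{(2j)!}+\frac{\sigma\,\tau^{2j+1}}{(2j+1)!}\right].
$$

Hence, whenever $0<a^2\le\sigma^2+\gamma^2$,

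$$
e^{\sigma\tau}\cosh\gamma\tau\ \ge\ \cosh a\tau+\frac\sigma a\sinh a\tau .
\tag{A1}
$$

For the $u$ quark, take $\tau=s_1$, $\sigma=2$, $a=2\mu\varepsilon_n$ and $\gamma=2\mu\varepsilon_{n-1}$. The hypothesis holds because $\sigma^2+\gamma^2-a^2=\sigma(\sigma-4\mu^2)\ge0$. Multiplying Eq. (A1) by $e^{-s_1\varepsilon_n^2}$ yields $U_{n-1}\ge U_n+\tilde U_n/\mu$.

For the $d$ quark, the same steps with $\sigma=1$ yield $V_{n'-1}\ge V_{n'}+\tilde V_{n'}/2\mu$. Here the hypothesis is exactly $\mu\le\frac12$. This proves Eq. (27) and the strict decrease of both sequences.

### 2. The longitudinal integral

Let $\kappa=\max(k,k')\ge1$. Since $U$ and $V$ have the same functional form, we may assume $\kappa=k$. Put $g(p)=p/\sqrt{p^2+\kappa^2}$. The integrands of $Y$ and $H$ are even, so we consider $p\ge0$.

The function $\tanh(c\varepsilon)/\varepsilon$ decreases with $\varepsilon$ for $c>0$. Therefore

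$$
\frac{p\,\tilde U_n}{U_n}\le g(p),\qquad \frac{p\,\tilde V_{n'}}{V_{n'}}\le\tanh(2\mu s_2p).
\tag{A2}
$$

Thus $Y/H$ is at most the average of the increasing function $g(p)\tanh(2\mu s_2p)$ with weight $U_nV_{n'}$.

This weight equals $V_0$ times a nonincreasing function of $p$. Indeed, since $\varepsilon\ge\kappa>\mu$,

$$
\begin{aligned}
\frac{\partial\ln U_n}{\partial p^2}&=-s_1\left[1-\frac{\mu\tanh(2\mu s_1\varepsilon)}{\varepsilon}\right]\le0,\\
\frac{\partial\ln(V_{n'}/V_0)}{\partial p^2}&=\mu s_2\left[\frac{\tanh(2\mu s_2\varepsilon')}{\varepsilon'}-\frac{\tanh(2\mu s_2p)}{p}\right]\le0 .
\end{aligned}
$$

By Chebyshev's integral inequality, removing a nonincreasing factor from the weight cannot lower the average of an increasing function. Hence

$$
\frac YH\le\frac{\int dp\,g(p)\,e^{-s_2p^2}\sinh(2\mu s_2p)}{\int dp\,e^{-s_2p^2}\cosh(2\mu s_2p)}
=\sqrt{\frac{s_2}{\pi}}\int_0^\infty d\eta\,e^{-s_2\eta^2}\bigl[g(\mu+\eta)+g(\mu-\eta)\bigr].
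\tag{A3}
$$

The derivative $g'$ is even and decreases on the positive axis. The last bracket is therefore nonincreasing in $\eta$ and is at most $2g(\mu)$. This gives $Y/H\le g(\mu)$, which is Eq. (28).

## Appendix B: Explicit reduction of the Landau-level sums

Here we prove Eq. (34). Quantities with a negative index are zero, and omitted indices are $N,N'$.

### 1. Closed forms

Define

$$
S=\sum_{n\le N,\,n'\le N'}W_{nn'},\qquad \theta=\beta\sum_{n'\le N'}W_{Nn'} .
$$

Away from the origin, $W_{nn'}=\beta W_{n-1,n'}+\alpha W_{n,n'-1}$. Summing this over the rectangle gives $1-\theta=\alpha\sum_{n\le N}W_{nN'}$. From the definitions,

$$
C_{NN'}-C_{N,N'-1}=\bigl(N+1-\tfrac12N'\bigr)W,\qquad C_{NN'}-C_{N-1,N'}=(N'+1-2N)\,W .
\tag{B1}
$$

Subtracting the two sums in Eq. (42) gives

$$
\sum P_{nn'}\,\delta^2x^ny^{n'}=\frac2D-\frac{2(1-x)(1-y)}{D^2}.
$$

The Taylor coefficients of $1/D$ and $1/D^2$ are $W_{nn'}$ and $C_{nn'}$. The rectangle sum of $P_{nn'}\delta^2$ therefore telescopes to $2S-2C$. Likewise $P_{nn'}K=\alpha(W_{n-1,n'}+W_{n,n'-1})$, whose rectangle sum is $\hat Z=\frac43S-1-\theta$. Thus

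$$
A=\tfrac23S+1+\theta-2C,\qquad Z=\hat Z-\tfrac23\quad(N'\ge1).
\tag{B2}
$$

We also have

$$
S=\tfrac32(N'+1)(1-\theta)+3(N+1)\theta-C .
\tag{B3}
$$

Both sides vanish at $N'=-1$. By Eq. (B1), both increase by $\frac32(1-\theta_{NN'})$ in the step from $N'-1$ to $N'$.

A single index $j$ will denote the point $(N,N')=(j,2j)$. There, Eqs. (B2) and (B3) give

$$
A_j=2j+2+2\theta_j-\tfrac83C_j,\qquad Z_j=3j-\tfrac23+\tfrac12A_j .
\tag{B4}
$$

### 2. Reduction to the line $N'=2N$

In a step of either index, $S$ increases by at least $W$. The quantity $\theta$ changes by $+\beta W$ in a step of $N'$ and by $-\alpha W$ in a step of $N$. Equations (B1) and (B2) therefore imply

$$
A_{NN'}-A_{N,N'-1}\ge(N'-2N-1)\,W,\qquad A_{NN'}-A_{N-1,N'}\ge2(2N-N'-1)\,W .
\tag{B5}
$$

The sum $Z$ is nondecreasing in both indices.

For $N'=0$ or $1$ and $N\ge1$, it follows that $A$ and $Z$ are smallest, and $C$ is largest, at $N=1$. The values of $(A,Z,C)$ are $(\frac23,\frac23,\frac23)$ at $(1,0)$ and $(\frac29,\frac43,\frac43)$ at $(1,1)$. This proves the first two lines of Eq. (34).

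For $N\ge1$ and $N'\ge2$, put $j=\min(N,\lfloor N'/2\rfloor)\ge1$. Either $N=j$ and $N'\ge2j$, or $N>j$ and $N'\in\{2j,2j+1\}$. In both cases, Eqs. (B1) and (B5) give

$$
A_{NN'}\ge A_j,\qquad Z_{NN'}\ge Z_j,\qquad C_{NN'}\le C_{j,2j+1}=\frac{6j+4}{6j+3}\,C_j\le\frac{10}{9}\,C_j .
\tag{B6}
$$

### 3. Estimates on the line

The ratio of successive values is

$$
\frac{C_{j+1}}{C_j}=\frac{2(3j+2)(3j+4)}{9(j+1)(2j+1)}<\frac{j+2}{j+1}.
\tag{B7}
$$

Hence $C_j/(j+1)$ decreases. The first values are $C_1=\frac{16}9$, $C_2=\frac{560}{243}$ and $C_3=\frac{17920}{6561}<3$.

For $j\ge3$ we thus have $C_j<\frac34(j+1)$, and Eq. (B4) gives $A_j>0$. For $j=1$, $\theta_1=\frac{11}{27}$ gives $A_1=\frac2{27}$. For $j=2$, $\theta_2\ge\beta W_{2,4}=\frac{80}{729}$ gives $A_2\ge\frac2{27}$. So $A_j>0$ for all $j\ge1$.

Finally, $C_j\le\frac89(j+1)$ for all $j\ge1$. With Eqs. (B4) and (B6),

$$
Z_{NN'}\ge3j-\tfrac23\ge\tfrac76(j+1)>\tfrac{800}{729}(j+1)\ge\tfrac{10}{9}\,C_{NN'} .
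\tag{B8}
$$

This proves the last line of Eq. (34).

## References

[1] V. Skokov, A. Yu. Illarionov, and V. Toneev, Int. J. Mod. Phys. A **24**, 5925 (2009).

[2] V. A. Miransky and I. A. Shovkovy, Phys. Rept. **576**, 1 (2015).

[3] K. Fukushima, D. E. Kharzeev, and H. J. Warringa, Phys. Rev. D **78**, 074033 (2008).

[4] H.-T. Ding, S.-T. Li, A. Tomiya, X.-D. Wang, and Y. Zhang, Phys. Rev. D **104**, 014505 (2021).

[5] H.-T. Ding and D. Zhang, Phys. Rev. D **113**, 094503 (2026), arXiv:2601.18354; see also arXiv:2611.14080.

[6] M. Coppola, D. Gómez Dumm, and N. N. Scoccola, Phys. Lett. B **782**, 155 (2018); M. Coppola, D. Gómez Dumm, S. Noguera, and N. N. Scoccola, Phys. Rev. D **100**, 054014 (2019).

[7] J. Chao and K. Xu, arXiv:2604.24595.

[8] Z. Wang, arXiv:2602.15410; Phys. Rev. D **114**, 074036 (2026).

[9] T. Kojo, arXiv:2606.14017.

[10] S. Zhai, L. Yu, J. Mei, and M. Huang, *Neutral and Charged Pion Modes in Magnetized Quark Matter with Chiral Imbalance*, arXiv:2611.28838.

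[11] S. Mao, Phys. Rev. D **99**, 056005 (2019).

[12] J. Mei, R. Wen, M. Zhou, S. Mao, and M. Huang, Phys. Rev. D **113**, 074031 (2026).

[13] H. Taya, Phys. Rev. D **92**, 014038 (2015).

[14] J. P. Carlomagno, D. Gómez Dumm, M. F. Izzo Villafañe, S. Noguera, and N. N. Scoccola, arXiv:2209.10679.

[15] D. Espriu, A. Gómez Nicola, and A. Vioque-Rodríguez, J. High Energy Phys. 06 (2020) 062.

[16] M. Kawaguchi, M. Harada, S. Matsuzaki, and R. Ouyang, arXiv:1612.00616.

[17] A. A. Andrianov *et al.*, arXiv:1710.01760.
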